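\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\cl}{cl}
\newcommand{\del}{\backslash}

\title{A short proof of Chen's theorem on the $9$-connected\\ excluded minors for quasi-graphic matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen proved that $U_{3,7}$ and $U_{4,7}$ are the only $9$-connected excluded minors for the class of quasi-graphic matroids. We give a short elementary proof. We delete an element of a shortest circuit, and compare a graph for this deletion with a graph for a single-element contraction. The proof needs no uniqueness theorem for frameworks, no classification of the frameworks of graphic matroids, and no other excluded-minor theorem.
\end{abstract}

\section{Introduction}

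Graphs may have loops and parallel edges, and a \emph{link} is an edge that is not a loop. Following Geelen, Gerards and Whittle \cite{GGW}, a \emph{framework} for a matroid $N$ is a graph $G$ with edge set $E(N)$ such that each component $J$ satisfies $r_N(E(J))\le |V(J)|$, each circuit of $N$ forms a subgraph with at most two components, and
\begin{equation}\tag{$*$}\label{star}
\text{for each vertex $x$, no link at $x$ lies in $\cl_N(E(G-x))$.}
\end{equation}
A matroid is \emph{quasi-graphic} if it has a framework. Chen and Geelen \cite{CG} conjectured that this class has finitely many excluded minors. Funk and Mayhew \cite{FM} proved that there are finitely many of each rank, and Chen \cite{Chen} settled the highly connected case.

\begin{theorem}[Chen]\label{main}
The $9$-connected excluded minors for the class of quasi-graphic matroids are exactly $U_{3,7}$ and $U_{4,7}$.
\end{theorem}

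Chen's proof is the only one we know of.\footnote{The bibliography of \cite{CG} lists a 2017 manuscript of Chen with ``$8$-connected'' in its title. We have not seen it. The later paper \cite{Chen} states and proves the theorem with $9$.} It runs through some forty numbered statements. It classifies the frameworks of $3$-connected graphic matroids, using the structure theorems of Shih \cite{Shih} and of Chen, DeVos, Funk and Pivotto \cite{CDFP}. It also uses Tutte's excluded minors for graphic matroids and three results of Zaslavsky on biased graphs. It then treats separately frameworks with a blocking vertex, with a blocking pair, and with neither.

\paragraph{What is new.}
We prove Theorem~\ref{main} in full without those results or that case division, and without distinguishing frame matroids from lifted-graphic matroids. Let $M$ be a large $9$-connected excluded minor, and let $G$ be a framework for $M\del e$. Three choices make the proof short.
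\begin{enumerate}
\item We compare $G$ with a framework for a \emph{contraction} $M/f$, where $f=uv$ is an edge of $G$. The two graphs need not agree. It is enough to recognise the one vertex that corresponds to $\{u,v\}$, and to split it.
\item Recognising that vertex requires a non-graphic restriction of $M$. The \emph{deleted element itself} supplies one, because it behaves like an edge of $G$ with at least three ends.
\item We take $e$ in a \emph{shortest circuit}. A count of leaves then gives two choices of $f$ that avoid this circuit and are far from each other. They cannot both fail.
\end{enumerate}

Some ingredients are familiar, and we reprove them in the form we need. Lemma~\ref{rank} comes from \cite[Section 2]{GGW}. Lemma~\ref{sep}, property (G3), and the comparison of two balancing sets in Section~\ref{end} are related to Lemmas 5.5, 2.7 and 5.4 of \cite{Chen}, respectively. Recognising a vertex from a connected non-graphic hyperplane is the idea behind the committed vertices of \cite{DF} and the fixed vertices of \cite{Chen}. The second choice above is modelled on the classical fact that an element of a $3$-connected graphic matroid lies in at most two non-separating cocircuits.

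\paragraph{Notation and quoted facts.}
We follow Oxley \cite{Oxley}. Put $\lambda_N(A)=r(A)+r(E(N)-A)-r(N)$. A partition $(A,B)$ of $E(N)$ is a \emph{$k$-separation} if $\lambda_N(A)<k\le\min\{|A|,|B|\}$, and $N$ is \emph{$k$-connected} if it has no $j$-separation with $j<k$. We write $A+h$ for $A\cup\{h\}$, write $V(A)$ for the set of ends of the edges in $A$, and write $r(J)$ for $r(E(J))$ when $J$ is a subgraph. We quote only the following basic facts.
\begin{itemize}
\item[(F1)] The class of quasi-graphic matroids is minor-closed. A $3$-connected matroid $N$ is quasi-graphic if and only if some connected graph with edge set $E(N)$ and at least $r(N)$ vertices satisfies \eqref{star}. See \cite[Lemma 4.1 and Theorem 1.6]{GGW}.
\item[(F2)] If $N$ is $k$-connected and $|E(N)|\ge 2(k-1)$, then all circuits and cocircuits of $N$ have at least $k$ elements, and all single-element deletions and contractions of $N$ are $(k-1)$-connected. See \cite[Section 8.2]{Oxley}.
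\end{itemize}

\section{Certificates}

A \emph{certificate} for a matroid $N$ is a connected graph with edge set $E(N)$ and exactly $r(N)$ vertices that satisfies \eqref{star}.

\begin{lemma}\label{criterion}
Let $N$ be a $3$-connected matroid of positive rank.
\begin{itemize}
\item[(a)] $N$ is quasi-graphic if and only if it has a certificate.
\item[(b)] Let $(D_x:x\in V)$ be a family of $r(N)$ complements of flats of $N$. If no element lies in three of these sets and their intersection graph is connected, then $N$ is quasi-graphic.
\end{itemize}
\end{lemma}

\begin{proof}
Identifying two vertices preserves \eqref{star}, so (a) follows from (F1). For (b), form a graph $G$ on $V$ as follows. An element in two sets $D_x,D_y$ is a link $xy$. An element only in $D_x$ is a loop at $x$. Any other element is a loop at an arbitrary vertex. Then $G$ is connected, and the flat $E(N)-D_x$ contains $E(G-x)$ but no link at $x$. So $G$ is a certificate.
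\end{proof}

Call a subgraph $J$ of a certificate \emph{balanced} if it is connected and $r(J)=|V(J)|-1$.

\begin{lemma}\label{rank}
Let $G$ be a certificate for a matroid $N$ of rank at least two.
\begin{itemize}
\item[(a)] Adding to an edge set $A$ a link with an end outside $V(A)$ increases the rank. In particular, forests are independent, and the set of edges at any vertex contains a cocircuit.
\item[(b)] A connected subgraph $J$ is balanced or has rank $|V(J)|$. Hence $r(A)\le |V(A)|$ for every edge set $A$.
\item[(c)] If $J$ is balanced, then $N|E(J)$ is the cycle matroid of $J$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is immediate from \eqref{star}. If $J_1\subseteq J_2$ are connected subgraphs, we can grow $J_1$ inside $J_2$ one link and one new vertex at a time. So (a) gives
\[|V(J_1)|-r(J_1)\ \ge\ |V(J_2)|-r(J_2).\]
This difference is $1$ for a single vertex and $0$ for $G$, which proves (b). The inequality also shows that each cycle of a balanced subgraph is dependent. As forests are independent, (c) follows.
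\end{proof}

\begin{lemma}\label{sep}
Let $G$ be a certificate for a matroid with no circuit of size at most three. Let $J$ be a $4$-connected subgraph, and let $(A,B)$ be a partition of $E(J)$ with $r(A)+r(B)\le r(J)+j$, where $j\in\{0,1\}$. Then $A$ or $B$ has at most $j+1$ elements.
\end{lemma}

\begin{proof}
Let $m=|V(J)|$, and let the graphs $(V(J),A)$ and $(V(J),B)$ have $a$ and $b$ components. By Lemma~\ref{rank}, $(m-a)+(m-b)\le r(A)+r(B)\le m+1$, so $m\le a+b+1$.

Form a bipartite graph $\Gamma$ whose nodes are these $a+b$ components, and in which each vertex of $J$ is an edge joining the two components that contain it. Adjacent vertices of $J$ become edges with a common node. So $\Gamma$ is connected, and it consists of a spanning tree and at most two further edges. If $a,b\ge2$, the tree is not a star, so it has an edge with neither end a leaf. Deleting this edge and the further edges leaves two disjoint trees, each with an edge. Then $J$ has a vertex cut of size at most three, a contradiction.

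So we may assume that $b=1$. Then $r(B)\ge m-1$, so $r(A)\le j+1$, and hence $|A|\le j+1$.
\end{proof}

\section{At most fifteen elements}\label{small}

The matroids $U_{3,7}$ and $U_{4,7}$ have no $k$-separation for any $k$, so they are $9$-connected. Their cocircuits have five and four elements, respectively. By Lemma~\ref{rank}(a), a certificate would have at least $3\cdot5$ or $4\cdot4$ vertex--edge incidences, whereas seven edges give at most $14$. So neither is quasi-graphic.

Their single-element deletions and contractions are the $3$-connected matroids $U_{2,6}$, $U_{3,6}$ and $U_{4,6}$. These have certificates: six parallel links, a doubled triangle, and $K_4$. Indeed, in each case $E(G-x)$ has fewer elements than the rank, so it is a flat. Thus $U_{3,7}$ and $U_{4,7}$ are excluded minors.

Now let $M$ be a $9$-connected excluded minor with $m\le15$ elements. Each set $A$ of size $\lfloor m/2\rfloor$ satisfies $|A|\le\lambda_M(A)=r(A)+r^*(A)-|A|$, so it is independent and coindependent. Hence $M$ or $M^*$ is $U_{\lfloor m/2\rfloor,m}$. If $m\le6$, then $M$ is a minor of $U_{3,6}$. If $m\ge8$, then $U_{3,7}$ is a proper minor of $M$. Both are impossible, so $M$ is $U_{3,7}$ or $U_{4,7}$.

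\section{At least sixteen elements}

Suppose that $M$ is a $9$-connected excluded minor with at least $16$ elements. From now on, $r$ and $\cl$ refer to $M$. Let $C$ be a shortest circuit, and put $g=|C|$ and $n=r(M)$. By (F2), $g\ge9$, and so $n\ge g-1\ge8$. Fix $e\in C$. The matroid $M\del e$ is $8$-connected, quasi-graphic and of rank $n$. Let $G$ be a certificate for it. Then:
\begin{itemize}
\item[(G1)] Each set $A$ of fewer than $g$ edges satisfies $|A|\le|V(A)|$.
\item[(G2)] Each vertex is incident with at least eight edges.
\item[(G3)] $G$ is $7$-connected.
\end{itemize}
Properties (G1) and (G2) follow from Lemma~\ref{rank} and (F2). For (G3), suppose that $G-S$ is disconnected for a set $S$ of at most six vertices. Let $A$ be the set of edges meeting one component of $G-S$, and let $B=E(G)-A$. Then $r(A)+r(B)\le|V(A)|+|V(B)|\le n+6$, and $|A|,|B|\ge8$ by (G2). This is a $7$-separation of $M\del e$, a contradiction.

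For each vertex $x$ of $G$, put
\[D_x=E(M)-\cl(E(G-x)).\]
This set contains all links at $x$. Apart possibly from $e$, it contains only edges at $x$. As $M$ is not quasi-graphic, Lemma~\ref{criterion}(b) shows that $e$ lies in at least three of these sets. Fix a set $X$ of three vertices $x$ with $e\in D_x$. Since $e\in\cl(C-e)$, we have $X\subseteq V(C-e)$.

Call a triangle of $G$ \emph{special} if it has at least two vertices in $X$. Two special triangles would share a vertex and so violate (G1). Hence there is at most one. Let $U$ consist of $V(C-e)$ and the vertices of the special triangle, if it exists. Then $|U|\le 2g-1$.

Call a link \emph{simple} if no other edge of $G$ has the same two ends.

\subsection{Two edges to contract}

\begin{lemma}\label{two}
$G-U$ has two disjoint simple links $f_1,f_2$ such that no edge joins an end of $f_1$ to an end of $f_2$.
\end{lemma}

\begin{proof}
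Suppose not, and take a maximal matching of simple links in $G-U$. Any two of its edges are joined by an edge, so four of them would give a subgraph with $8$ vertices and $10$ edges. Deleting a vertex of degree at most two from this subgraph would leave $7$ vertices and at least $8$ edges, contrary to (G1). So the matching has at most three edges. Adding their ends to $U$ gives a set $Y$ that meets every simple link, with $|Y|\le2g+5$.

Grow a connected set $T$ of $g-4$ vertices. Start at a vertex of $Y$, and add one neighbour of the current set at a time, choosing it outside $Y$ whenever possible. Let $t$ be the last vertex of $Y$ that was put into $T$. Let $F$ be the subgraph formed by all edges with an end in $T$.

We claim that $|E(F)|\le|V(F)|$. Take a spanning tree of $G[T]$, which has $g-5$ edges, and extend it by pendant edges to a spanning tree of $F$. Suppose that $F$ has two further edges. Take these two, the tree on $T$, and the at most two pendant edges that reach their ends outside $T$. This subgraph has at most $g-1$ edges, and more edges than vertices, contrary to (G1).

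Hence $\sum_{x\in V(F)}(\deg_F(x)-2)\le0$. Vertices of $T$ have degree at least eight in $F$, so $F$ has at least $6(g-5)+\deg_F(t)-2$ leaves. At most $\deg_F(t)-1$ leaves are adjacent to $t$. Thus at least $6(g-5)-1$ leaves $z$ have their neighbour $s$ in $T-t$.

Each such $z$ is in $Y$. If $s$ was chosen before $t$, this holds because $z$ was available when $t$ was chosen. If $s$ was chosen after $t$, it holds because $s\notin Y$ and the link $sz$ is simple. Counting $t$ as well, we get $6(g-5)\le|Y|\le2g+5$. This contradicts $g\ge9$.
\end{proof}

\subsection{Comparing with a contraction}

\begin{lemma}\label{key}
Let $f=uv$ be a simple link of $G-U$, and let $J=G-\{u,v\}$. Then $J\del Z$ is balanced for some $Z\subseteq E(J)$ such that either $|Z|\le2$ or $Z$ is the edge set of the special triangle.
\end{lemma}

\begin{proof}
Put $H=E(J)$. The graph $J$ is $5$-connected, so it stays connected when up to four edges are deleted. By Lemma~\ref{rank}(b) we may therefore assume that
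\begin{equation}\label{robust}
r(H-Z)=n-2\qquad\text{whenever }|Z|\le2.
\end{equation}
It follows that $M|H$ is $3$-connected. Indeed, by Lemma~\ref{sep}, a $1$- or $2$-separation would have a side $A$ with $|A|\le2$. But then $\lambda_{M|H}(A)=r(A)=|A|$ by \eqref{robust}.

Since $C-e\subseteq H$, we have $e\in\cl(H)$, and so $e\notin D_u\cup D_v$. Since $f\notin\cl(H)$, the matroids $M$ and $M/f$ have the same restriction to $H+e$.

Let $G'$ be a certificate for the $8$-connected matroid $M/f$. It has $n-1$ vertices. As $|H|\ge\frac52(n-2)>n-1$, the subgraph of $G'$ formed by $H$ has a component $K$ with at least two edges. Adding a spanning tree of $K$ to $H-E(K)$, one new vertex at a time, gives $r(H)\ge r(H-E(K))+|V(K)|-1$. That is,
\begin{equation}\label{lam}
\lambda_{M|H}(E(K))\le r(K)-|V(K)|+1.
\end{equation}

\medskip\noindent\textbf{Case 1: $K$ is not balanced in $G'$.}
We split a vertex of $G'$ to show that $M$ is quasi-graphic.

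The right side of \eqref{lam} is $1$, so $|H-E(K)|\le1$ by $3$-connectivity. By \eqref{robust}, $|V(K)|=r(K)=n-2$. So exactly one vertex $w$ of $G'$ lies outside $K$. The sets $H$ and $E(G'-w)$ both contain $E(K)$ and have rank at most $n-2$ in $M/f$. Hence they have the same closure in $M/f$.

For $x\in V(G')$, put $D'_x=E(M)-\cl(E(G'-x)+f)$. This set contains all links of $G'$ at $x$, and only edges of $G'$ at $x$. We have just seen that $D'_w=E(M)-\cl(H+f)$.

Let $h\in D_u-f$. Then $h\ne e$, so $h$ is an edge of $G$ at $u$. As $f$ is simple, $H+h\subseteq E(G-v)$. Hence $h\notin D_v$ and $f\notin\cl(H+h)$. Also $h\notin\cl(H)$, so $r(H+h+f)=r(H)+2$, and therefore $h\in D'_w$. By symmetry, $D_u-f$ and $D_v-f$ are disjoint subsets of $D'_w$.

In the family $(D'_x:x\in V(G'))$, replace $D'_w$ by $D_u$ and $D_v$. We obtain $n$ complements of flats of $M$, with no element in three of them. It remains to check that their intersection graph is connected. The graph $G'-w$ is connected, and $f\in D_u\cap D_v$. The set $D_u-f$ consists of at least two edges of $G'$ at $w$. At most one of them is a loop of $G'$, by Lemma~\ref{rank}(b) and the simplicity of $M/f$. So $D_u$ meets $D'_x$ for some $x\ne w$. Now Lemma~\ref{criterion}(b) shows that $M$ is quasi-graphic, a contradiction.

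\medskip\noindent\textbf{Case 2: $K$ is balanced in $G'$.}
We use the fact that $e$ has only two ends in $G'$, while $|X|=3$.

The right side of \eqref{lam} is $0$, so $E(K)=H$ and $|V(K)|=n-1$. Thus $K$ spans $G'$. As $e\in\cl(H)$, the subgraph $K+e$ of $G'$ is balanced too, and its cycle matroid is $M|(H+e)$. In particular, $K$ is a simple graph. By \eqref{robust}, it has minimum degree at least three.

For $x\in V(J)$, let $K_x$ be the subgraph of $K$ formed by the edges of $J-x$. If its components are divided into two groups, with edge sets $A$ and $B$, then $r(A)+r(B)=r(J-x)$. As $J-x$ is $4$-connected, Lemma~\ref{sep} shows that $A$ or $B$ has at most one edge. Since $K_x$ has at least four edges, one component of $K_x$ contains all its edges with at most one exception. Call the exception $a_x$, if it exists. Let $P_x$ be the set of vertices of $K$ outside this large component. In $K$, both ends of $a_x$ lie in $P_x$. Moreover:
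\begin{itemize}
\item[(i)] Each edge of $K$ with an end in $P_x$, other than $a_x$, is incident with $x$ in $G$.
\item[(ii)] Each edge of $K+e$ that belongs to $D_x$ has an end in $P_x$. Otherwise it would be spanned by the large component, and hence by $E(G-x)$.
\item[(iii)] If $x\ne y$ and $P_x\cap P_y\ne\emptyset$, then $x$ and $y$ are adjacent in $G$. Indeed, a vertex of $P_x\cap P_y$ meets an edge of $K$ other than $a_x$ and $a_y$, and (i) applies to that edge.
\end{itemize}

By (ii), each of the three sets $P_x$ with $x\in X$ contains an end of $e$. So there are distinct $x,y\in X$ and a vertex $p\in P_x\cap P_y$. By (iii), $x$ and $y$ are adjacent in $G$. Let $Q$ consist of $x$, $y$ and their common neighbours in $G$. By (G1), $|Q|\le3$ and $|E(G[Q])|\le|Q|$.

Let $Z$ be the set of edges of $K$ at $p$. We claim that $Z\subseteq E(G[Q])$. Let $d\in Z$ be an edge that does not join $x$ to $y$ in $G$. By symmetry, assume that $d$ is not incident with $x$ in $G$. Then $d=a_x$ by (i).

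If also $d=a_y$, then both ends of $d$ in $K$ lie in $P_x\cap P_y$. At least four other edges of $K$ meet these two ends. By (i), they all join $x$ to $y$ in $G$, contrary to (G1). So (i) shows that, in $G$, the edge $d$ is a loop at $y$ or a link $yz$ with $z\ne x$. In the latter case $d\in D_z$, so (ii) shows that $P_z$ meets $P_x$. Then $z\in Q$ by (iii). This proves the claim.

Since $|Z|\ge3$, it follows that $|Q|=3$ and that $Z$ is the edge set of the triangle on $Q$. This triangle is special. Finally, $Z$ is an edge cut of $K$, so $r(H-Z)<n-2$. Hence the connected graph $J\del Z$ is balanced.
\end{proof}

\subsection{The contradiction}\label{end}

Take $f_1,f_2$ from Lemma~\ref{two}. Let $W_i$ be the set of ends of $f_i$, and put $W=W_1\cup W_2$. Let $Z_i$ be the set given by Lemma~\ref{key} for $f_i$, so that $(G-W_i)\del Z_i$ is balanced. Put $Z=Z_1\cup Z_2$.

We have $|Z|\le4$. This is clear unless exactly one of the two sets, say $Z_1$, is the edge set of the special triangle. That triangle lies in $G-W_2$ and is independent in $M$. By Lemma~\ref{rank}(c) it has an edge in $Z_2$, so again $|Z|\le4$.

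Put $G_0=G\del Z$ and $M_0=M\del(Z+e)$. By repeated use of (F2), $M_0$ is $4$-connected and has rank $n$. Let $L$ be the vertex set of a component of $G_0-W$. Each graph $G_0[L\cup W_i]$ is a subgraph of a balanced graph, so it has rank at most $|L|+1$. The intersection of these two graphs is the connected graph $G_0[L]$, of rank at least $|L|-1$. Their union is $G_0[L\cup W]$, because no edge joins $W_1$ to $W_2$. By submodularity,
\begin{equation}\label{glue}
r(G_0[L\cup W])\le|L|+3.
\end{equation}

The graph $G-W$ is $3$-connected, and hence $3$-edge-connected. If $G_0-W$ had three or more components, each would be left by at least three edges of $Z$, giving $2|Z|\ge9$. So it has one or two components.

If it has one, then \eqref{glue} gives $r(M_0)\le(n-4)+3<n$, a contradiction.

If it has two, with vertex sets $L_1$ and $L_2$, put $A=E(G_0[L_1\cup W])$ and $B=E(G_0)-A$. Then $B\subseteq E(G_0[L_2\cup W])$, so \eqref{glue} gives
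\[\lambda_{M_0}(A)\le(|L_1|+3)+(|L_2|+3)-n=2.\]
Each of $A$ and $B$ contains all edges of $G_0$ at some vertex, so each has at least $8-|Z|\ge4$ elements. Thus $(A,B)$ is a $3$-separation of $M_0$, again a contradiction.

So no $9$-connected excluded minor has $16$ or more elements. Together with Section~\ref{small}, this proves Theorem~\ref{main}. \qed

\end{document}
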